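\documentclass[aps,preprint]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bp}{{\bf p}}

\begin{document}

\title{Self-Consistent Scalar Gravity for Self-Supporting Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-coupled scalar theory of Einstein, Giulini and Franklin equates gravitational mass with total energy for sources held at rest. We impose the same equality on bodies that hold themselves up, and find all static scalar theories that satisfy it, starting from an arbitrary analytic first-order field energy and arbitrary analytic particle Hamiltonians. All dependence on the potential is fixed by one number $\gamma$. The source must be energy plus $\gamma$ times the trace of the stress, and relativistic particles of every species must follow geodesics of a single metric. The perihelion precession is $(5+7\gamma)/12$ times that of general relativity, so the observed bending of light implies the observed precession. No theory in the class reproduces the second-order bending of general relativity. When no new length scale is introduced, the mass of a self-supporting body of any shape is at most its electrostatic capacity, and this bound is sharp for $\gamma>-1$.
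\end{abstract}

\maketitle

\section{Introduction}

If all energy gravitates, then the mass read off from the distant field of a body should equal the body's total energy, with the energy of the field included. Newtonian gravity fails this test. Einstein's static theory of 1912~\cite{Einstein} passes it for masses held at rest, as Giulini showed~\cite{Giulini97,Giulini13}. Franklin~\cite{Franklin} obtained the same theory by fixing a free function in the field Lagrangian, solved it for spherical sources, and found that its orbits precess backwards.

There are two known ways to continue. One is to impose Lorentz invariance~\cite{FN,DH}. Nordstr\"om's theory is Lorentz invariant and has mass equal to energy even in strong fields~\cite{Deruelle}, but it does not bend light. The other is to allow a preferred frame, postulate a metric for the particles, and adjust its coefficients. Bragan\c ca and Lemos~\cite{BL} give a general framework of this kind, in which three free constants can be chosen to pass the classical tests. Within metric theories, and at first post-Newtonian order, binding energy is known to gravitate normally when Nordtvedt's relation $4\beta-\gamma-3=0$ holds~\cite{Nordtvedt68,Will}. Going beyond a single scalar, Nordtvedt~\cite{Nordtvedt15} constructs metric $N$-body Lagrangians order by order from assumed effacement and boost properties. Wallace~\cite{Wallace} has recently obtained the first post-Newtonian theory by localizing Newtonian symmetries.

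Here we ask what the equality of mass and energy implies by itself. We assume no metric, no equivalence principle and no boost symmetry, and we work to all orders. The unknowns are a function of two variables for the field and another for each species of particle. We require mass to equal energy for every stationary swarm of particles bound by its own gravity, and we solve this condition completely (Theorem~1). Three of the resulting theories are familiar: Nordstr\"om's, Einstein's of 1912, and the exponential theory~\cite{Papapetrou,Yilmaz,Ni}. What is new, as far as we know, is the exact family that joins them and the proof that there is nothing else.

We first explain why moving sources change the problem, and set up the field theory. After proving the classification, we study its solutions and obtain a sharp bound on the mass that needs no symmetry (Theorem~2). Finally, we calculate the precession of orbits and the bending of light. We set $G=c=1$ throughout.

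\section{Gravity and Energy}

\subsection{Sources at rest}

The field equation of~\cite{Einstein,Giulini97,Franklin} is
\begin{equation}\label{old}
\nabla^2\Phi=4\pi\left[\rho\,\Phi+\frac{\nabla\Phi\cdot\nabla\Phi}{8\pi\,\Phi}\right],
\end{equation}
with $\Phi\approx1-M/r$ far from the source. The bracket is the rest energy density of the matter plus the energy density of the field. Integrating over space shows that $M$ is the sum of these two energies.

\subsection{Moving sources}

Masses at rest need supports. Without supports they must move, and in~\cite{Franklin} they do so with the Hamiltonian $H=m\,\Phi+p^2/2m$. For a swarm of such particles with total energy $E$, integrating (\ref{old}) gives
\begin{equation}\label{defect}
M=E-E_{\rm kin}.
\end{equation}
By the virial theorem, $E_{\rm kin}$ is half the magnitude of the Newtonian potential energy. The discrepancy is therefore of the same order as the effect that the self-coupling was introduced to describe.

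We cannot simply add the kinetic energy to the source. Source and force come from the same Hamiltonian, so changing one changes the other. The field equation and the law of motion have to be found together.

\section{Classical Field Theory}

\subsection{Particles}

Each species of particle has a Hamiltonian $H(\phi,p)$, where $p=|\bp|$ and $\phi(\bx)$ is a static field. Subscripts on functions denote partial derivatives. We assume:
\begin{itemize}
\item[(A)] Each $H$ is real analytic in $(\phi,p^2)$ for $\phi\in\mathbb R$ and $p^2\ge0$, with $H_\phi(0,0)>0$ and $H_{pp}(0,0)>0$. For one reference species, $H(\phi,0)=m\,e^{\phi}$.
\end{itemize}
The inequalities say that slow particles are attracted and have positive inertia. The last condition labels the field by the rest energy of a reference particle, so that $\Phi=e^\phi$. No relation between different species is assumed.

A swarm is described by a finite positive measure $\mu$ on phase space for each species. Integrals against $d\mu$ include a sum over species.

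\subsection{Fields}

The field has an energy density $\EE(\phi,X)$, where $X=\nabla\phi\cdot\nabla\phi$. We assume:
\begin{itemize}
\item[(B)] $\EE$ is real analytic for $\phi\in\mathbb R$ and $X\ge0$, with $\EE(\phi,0)=0$ and $\EE_X(0,0)=1/8\pi$.
\end{itemize}
Thus a uniform potential carries no energy, and weak fields are Newtonian. Newton's theory is $\EE=e^{2\phi}X/8\pi$, and (\ref{old}) comes from $\EE=e^{\phi}X/8\pi$.

The total energy is
\begin{equation}
E=\int\EE\,d^3x+\int H\,d\mu .
\end{equation}
Varying $\phi$ at fixed $\mu$ gives the field equation
\begin{equation}\label{field}
\nabla\cdot(2\,\EE_X\nabla\phi)-\EE_\phi=\sigma,
\end{equation}
where $\sigma$ is the spatial density of the measure $H_\phi\,d\mu$. We write $\EE^{\rm m}$ and $T^{\rm m}$ for the spatial densities of $H\,d\mu$ and $pH_p\,d\mu$. They are the energy density of the matter and the trace of its stress. The stress of the field and its trace are
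\begin{equation}
T_{ij}=2\,\EE_X\,\partial_i\phi\,\partial_j\phi-\delta_{ij}\,\EE,\qquad T=2X\EE_X-3\,\EE ,
\end{equation}
and (\ref{field}) implies $\partial_iT_{ij}=\sigma\,\partial_j\phi$.

\subsection{Equilibria}

An \emph{equilibrium} is a $C^2$ solution of (\ref{field}) for which each $\mu$ is invariant under the motion generated by its Hamiltonian. We require $H$, $H_\phi$ and $pH_p$ to be integrable, and
\begin{equation}
\phi=-\frac Mr+O(r^{-2}),\qquad \nabla\phi=\frac{M\,\bx}{r^3}+O(r^{-3}).
\end{equation}
No symmetry is required. The constant $M$ is the gravitational mass, and we call a theory \emph{self-consistent} if $M=E$ for every equilibrium.

Equilibria obey two identities. First, Gauss's theorem applied to (\ref{field}) gives
\begin{equation}\label{gauss}
M=\int H_\phi\,d\mu+\int\EE_\phi\,d^3x .
\end{equation}
Second, along an orbit $\frac{d}{dt}(\bx\cdot\bp)=pH_p-H_\phi\,\bx\cdot\nabla\phi$. This integrates to zero against an invariant measure. (Apply invariance to the bounded function $N\tanh(\bx\cdot\bp/N)$, and let $N\to\infty$ by dominated convergence.) Also $\int\sigma\,\bx\cdot\nabla\phi\,d^3x=\int x_j\partial_iT_{ij}\,d^3x=-\int T\,d^3x$, since the surface term is $O(1/r)$. So the total stress integrates to zero, as in Laue's theorem~\cite{Laue}:
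\begin{equation}\label{laue}
\int pH_p\,d\mu+\int T\,d^3x=0 .
\end{equation}
Combining (\ref{gauss}) and (\ref{laue}), we have for \emph{any} constant $\gamma$
\begin{equation}\label{master}
M-E=\int\left(H_\phi-H-\gamma\,pH_p\right)d\mu+\int\left(\EE_\phi-\EE-\gamma\,T\right)d^3x .
\end{equation}

\section{Self-Consistent Gravity with Moving Sources}

One way to make (\ref{master}) vanish is to make both integrands vanish for some $\gamma$. Our main result is that there is no other way.

\medskip
\noindent{\bf Theorem 1.} \emph{Under assumptions (A) and (B), the following are equivalent.}
\begin{itemize}
\item[(a)] \emph{$M=E$ for every equilibrium.}
\item[(b)] \emph{$M=E$ for every spherically symmetric equilibrium in which $|\phi|$ and $p$ stay below some fixed positive bound.}
\item[(c)] \emph{There is a real number $\gamma$, the same for all species, such that}
\begin{equation}\label{family}
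H(\phi,p)=e^{\phi}\,h\!\left(e^{\gamma\phi}p\right),\qquad
\EE(\phi,X)=e^{(1-3\gamma)\phi}\,F\!\left(e^{2\gamma\phi}X\right),
\end{equation}
\emph{where $h(p)=H(0,p)$ and $F(X)=\EE(0,X)$.}
\end{itemize}

The equations
\begin{equation}\label{pde}
H_\phi=H+\gamma\,pH_p,\qquad \EE_\phi=\EE+\gamma\,T
\end{equation}
say that $e^{-\phi}H(\phi,e^{-\gamma\phi}p)$ and $e^{-(1-3\gamma)\phi}\EE(\phi,e^{-2\gamma\phi}X)$ are independent of $\phi$. They are therefore equivalent to (\ref{family}), and (c) implies (a) by (\ref{master}). This direction does not use analyticity, so it also covers massless particles, $h(p)=p$. Clearly (a) implies (b). In the next five subsections we assume (b) and derive (\ref{pde}).

\subsection{Convenient variables}

Near $\phi=0$, define a new field by
\begin{equation}
u=\int_0^\phi\sqrt{8\pi\,\EE_X(\phi',0)}\;d\phi'=\phi+O(\phi^2).
\end{equation}
Until Section~\ref{sec:fieldenergy} we regard $H$ as a function of $(u,p)$, and $\EE$ as a function of $u$ and $X=|\nabla u|^2$. Then $\EE=X/8\pi+O(X^2)$. Equations (\ref{field})--(\ref{master}) hold with $u$ in place of $\phi$, with $\sigma$ now the density of $H_u\,d\mu$, and with the same $M$ and $E$.

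For each species put $y=pH_p/H_u$. By (A), $y$ vanishes at $p=0$ and $\partial y/\partial(p^2)>0$ at the origin. So $(u,y)$ are analytic coordinates there, and
\begin{equation}\label{Ddef}
H+pH_p-H_u=H_u\,D(u,y)
\end{equation}
defines a function $D$ analytic on a square $|u|,|y|<\eta$. We take $\eta$ small enough that $H_u$ is bounded below by a positive constant and the bound in (b) is respected.

Now use (\ref{master}) with $\gamma=1$. The field integrand is $\EE_u+2\EE-2X\EE_X=O(X^2)$, so
\begin{equation}\label{EminusM}
E-M=\int D(u,y)\,H_u\,d\mu+\int O(X^2)\,d^3x ,
\end{equation}
where the last term depends only on the field.

\subsection{A supply of equilibria}

We choose the field first, and then find particles that produce it. Call
\begin{equation}
U(r)=-\frac{\epsilon}{\sqrt{1+r^2}}+w(r)
\end{equation}
a \emph{profile} if $\epsilon>0$, $w$ is smooth with compact support in $(0,\infty)$, and
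\[
\nabla^2U>0,\qquad |U|<\eta,\qquad 0<rU'<\eta\quad(r>0).
\]
For small $\epsilon$, the choice $w=0$ is a profile, with $\nabla^2U=3\epsilon(1+r^2)^{-5/2}$. Any profile remains one under sufficiently small smooth variations of fixed compact support in $(0,\infty)$.

Set $u(\bx)=U(|\bx|/L)$. The source needed in (\ref{field}) is $\nabla^2u/4\pi$ plus terms of order $X|\nabla\nabla u|$ and $X^2$. Hence
\begin{equation}\label{sigma}
\sigma(\bx)=\frac{1}{4\pi L^2}\left[\nabla^2U+O\!\left(L^{-2}(1+r)^{-7}\right)\right]_{r=|\bx|/L}.
\end{equation}
Since $\nabla^2U$ is bounded below by a positive multiple of $(1+r)^{-5}$, $\sigma$ is positive everywhere once $L$ is large.

We supply this source with particles on circular orbits, as in Einstein's model of a star cluster~\cite{Einstein39}. Let $s=\bx\cdot\nabla u$. A particle with $\bp\perp\bx$ has angular velocity $H_p/|\bx|$. It stays on a circle if $pH_p/|\bx|=H_u\,|\nabla u|$, that is, if $y=s$. At each $\bx\neq0$, place reference particles with this momentum, uniformly distributed over tangential directions, with number density $\sigma/H_u$. Each sphere's population moves uniformly along great circles, so the measure is invariant. We have constructed an exact equilibrium.

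For it, (\ref{EminusM}) and (\ref{sigma}) give $E-M=L\,I[U]+O(1/L)$, where
\begin{equation}\label{I}
I[U]=\int_0^\infty D(U,rU')\,(r^2U')'\,dr
\end{equation}
and $D$ belongs to the reference species. Since $E=M$ for all large $L$, we conclude that $I[U]=0$ for every profile.

We can also exchange particles without changing the field. Fix $U$ and a large $L$. Let $\nu$ be a spherically symmetric invariant measure for any one species, whose functions we mark with a tilde. Suppose that $\nu$ has $|\tilde y|<\eta$ and a continuous, compactly supported source density $\sigma_\nu$. For small $\lambda>0$ we still have $\sigma-\lambda\sigma_\nu>0$. We may therefore add $\lambda\nu$ and reduce the source carried by the circular orbits to $\sigma-\lambda\sigma_\nu$. This is another equilibrium with the same field. Subtracting the two versions of (\ref{EminusM}) gives
\begin{equation}\label{swap}
\int\left[\tilde D(u,\tilde y)-D(u,s)\right]\tilde H_u\,d\nu=0 .
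\end{equation}

As a first application, let $\nu$ consist of circular orbits with an arbitrary radial weight. Then $\tilde y=s$, so $\tilde D(u,s)=D(u,s)$ along every profile. The values of $(U,rU')$ at $r=1$ fill an open set as the profile varies. By analyticity, \emph{all species have the same function $D$}.

\subsection{Circular orbits}

Let $\tau=\ln r$, with dots for $\tau$-derivatives, so that $s=\dot U$. Then
\[
I=\int e^\tau D(U,s)\,(s+\dot s)\,d\tau .
\]
Vary $U$, and integrate the term $D\,\frac{d}{d\tau}(e^\tau\delta\dot U)$ by parts. With $k\equiv D_y-D_u$, the result is
\begin{equation}
\delta I=\int e^\tau\left[D_u\,(s+\dot s)\,\delta U+k\,s\,\delta\dot U\right]d\tau .
\end{equation}
This vanishes for every compactly supported variation, so every profile satisfies
\begin{equation}
D_u\,(s+\dot s)=k\,(s+\dot s)+s\,(k_u\,s+k_y\,\dot s).
\end{equation}
The values of $(U,s,\dot s)$ at $r=1$ fill an open subset of $\mathbb R^3$. The terms with and without $\dot s$ must therefore balance separately:
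\begin{equation}
D_u=k+y\,k_y,\qquad D_u=k+y\,k_u .
\end{equation}
These hold on an open set, and hence on the whole square. It follows that $k_u=k_y$, so $k=K(u+y)$ for an analytic function $K$ of one variable, and
\begin{equation}\label{K}
D_u=K(u+y)+y\,K'(u+y),\qquad D_y=2K(u+y)+y\,K'(u+y).
\end{equation}
In particular, $D_{uy}(u,0)=2K'(u)$. To determine $K$ we need orbits that are not circular.

\subsection{Oscillating orbits}

Take the profile with $w=0$, and fix a large $L$. The central value of the field is $u_0=-\epsilon$. For the reference species, put $a=H_u(u_0,0)$ and $b=H_{pp}(u_0,0)$, which are positive for small $\epsilon$. Then $H(u(\bx),p)$ has a nondegenerate minimum at $\bx=\bp=0$.

For small $\delta>0$, let $\nu$ be the measure $d^3x\,d^3p$ restricted to the component of
\[
\{H<H(u_0,0)+a\,\delta/2\}
\]
that contains this minimum. It is invariant by Liouville's theorem, and it is allowed in (\ref{swap}). In the variables
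\[
\boldsymbol\xi=\sqrt{\epsilon/\delta}\;\bx/L,\qquad \boldsymbol\zeta=\sqrt{b/(a\delta)}\;\bp ,
\]
its support tends to the unit ball $B=\{\xi^2+\zeta^2\le1\}$ in $\mathbb R^6$ as $\delta\to0$. On the support, up to errors $O(\delta^2)$,
\begin{equation}
u-u_0=\tfrac12\,\delta\,\xi^2,\qquad s=\delta\,\xi^2,\qquad y=\delta\,\zeta^2 .
\end{equation}

Taylor's theorem gives
\begin{equation}
D(u,y)-D(u,s)=(y-s)\left[D_y+D_{uy}\,(u-u_0)+\tfrac12D_{yy}\,(y+s)\right]+O(\delta^3),
\end{equation}
with the derivatives evaluated at $(u_0,0)$. Insert this in (\ref{swap}). The $D_y$ term drops out exactly, because $(y-s)H_u$ is the time derivative of $\bx\cdot\bp$. Dividing by $\delta^5$ and letting $\delta\to0$ leaves
\begin{equation}
\int_B(\zeta^2-\xi^2)\left[D_{uy}\,\xi^2+D_{yy}\,(\xi^2+\zeta^2)\right]d^3\xi\,d^3\zeta=0 .
\end{equation}
Symmetrizing under $\boldsymbol\xi\leftrightarrow\boldsymbol\zeta$ removes the second term and turns the first into $-\frac12D_{uy}\int_B(\zeta^2-\xi^2)^2$. Hence $D_{uy}(-\epsilon,0)=0$ for all small $\epsilon$, and $K$ is constant.

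Define $\gamma$ by $2K=1-\gamma$. The reference species has $H_u=H$ at the origin, so $D(0,0)=0$. Then (\ref{K}) gives $D=\frac12(1-\gamma)(u+2y)$, and (\ref{Ddef}) becomes
\begin{equation}
\left[1+\tfrac12(1-\gamma)\,u\right]H_u=H+\gamma\,pH_p
\end{equation}
for every species. Setting $p=0$ for the reference species shows that the bracket equals $du/d\phi$. We have obtained the first of equations (\ref{pde}) near the origin, and by analyticity it holds everywhere.

\subsection{The field energy}\label{sec:fieldenergy}

Return to the variable $\phi$, with $X=|\nabla\phi|^2$, and let $Q=\EE_\phi-\EE-\gamma T$ for the $\gamma$ just found. By (\ref{master}), $\int Q\,d^3x=0$ for each of our equilibria. Also $Q(\phi,0)=0$, by (B).

Suppose that $Q$ is not identically zero. Then $Q=q(\phi)X^n+O(X^{n+1})$ for some $n\ge1$ and some analytic $q\not\equiv0$. The equilibria with $w=0$ have $\phi(\bx)=\phi_1(\bx/L)$, where $\phi_1$ is negative and independent of $L$. The zeros of $q$ are isolated, so for small $\epsilon$ the function $q(\phi_1)$ has one strict sign throughout space. But then
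\begin{equation}
0=\lim_{L\to\infty}L^{2n-3}\int Q\,d^3x=\int q(\phi_1)\,|\nabla\phi_1|^{2n}\,d^3x\neq0 .
\end{equation}
This contradiction shows that $Q=0$, and completes the proof of Theorem~1. \hfill$\square$

\subsection{The resulting theories}

Inserting (\ref{pde}) in (\ref{field}) gives the self-coupled field equation
\begin{equation}\label{new}
\nabla\cdot(2\,\EE_X\nabla\phi)=\left(\EE^{\rm m}+\EE\right)+\gamma\left(T^{\rm m}+T\right).
\end{equation}
We asked only for an equality of two totals, and it has forced a local law: the source is the total energy density plus $\gamma$ times the trace of the total stress.

This also explains why the earlier arguments found a single theory. If external supports are allowed, (\ref{laue}) fails, and $M=E$ requires $\gamma=0$. Equation (\ref{defect}) has a simple origin as well. The field energy behind (\ref{old}) has $\gamma=0$, whereas $H=me^\phi+p^2/2m$ has the form (\ref{family}) with $\gamma=-\frac12$.

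Now suppose that particles obey the special-relativistic relation $h=\sqrt{m^2+p^2}$ where $\phi=0$. Then
\begin{equation}\label{Hrel}
H=e^\phi\sqrt{m^2+e^{2\gamma\phi}p^2},
\end{equation}
which is the Hamiltonian for geodesics of
\begin{equation}\label{metric}
ds^2=-e^{2\phi}\,dt^2+e^{-2\gamma\phi}\,d\bx\cdot d\bx .
\end{equation}
A universal geometry is thus a consequence of self-consistency. This is in the spirit of Schiff's conjecture, although proofs such as~\cite{LL} start from universal free fall, which we did not assume. The field energy is geometric too. It equals $\sqrt{-g}$ times $F$ of the squared acceleration of static observers, a term familiar from preferred-foliation theories~\cite{BM}.

Theories of the form (\ref{family}) have a scaling symmetry. For constant $\phi_0$, the map
\begin{equation}\label{scale}
\phi\to\phi+\phi_0,\qquad \bx\to e^{\gamma\phi_0}\bx,\qquad \bp\to e^{-\gamma\phi_0}\bp
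\end{equation}
is canonical and multiplies every $H$, and the integrated field energy, by $e^{\phi_0}$. It therefore takes stationary solutions to stationary solutions.

Since $X$ has dimension (length)$^{-2}$, any nonlinearity in $F$ introduces a new length. We call the theory \emph{minimal} if $F=X/8\pi$. In terms of $\Phi=e^\phi$, the minimal theories are
\begin{equation}\label{minimal}
\EE=\frac{\nabla\Phi\cdot\nabla\Phi}{8\pi\,\Phi^{1+\gamma}},\qquad
\nabla^2\Phi=4\pi\,\Phi^\gamma\left(\EE^{\rm m}+\gamma\,T^{\rm m}\right)+\frac{1+\gamma}{2\,\Phi}\,\nabla\Phi\cdot\nabla\Phi .
\end{equation}
For $\gamma=0$ and matter at rest, this is (\ref{old}). For $\gamma=-1$ it is the static limit of Nordstr\"om's theory. For $\gamma=1$ the source is Tolman's combination of energy and stress~\cite{Tolman}, and (\ref{metric}) is the exponential metric of~\cite{Papapetrou,Yilmaz,Ni}.

\section{Solutions}

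\subsection{Spherically symmetric vacuum}

For any $F$, the variable $u$ is now
\begin{equation}
u=\frac{2}{1-\gamma}\left(e^{(1-\gamma)\phi/2}-1\right),
\end{equation}
with $u=\phi$ when $\gamma=1$. In a minimal theory $\EE=|\nabla u|^2/8\pi$, so $u$ is harmonic in vacuum. Outside a spherical body $u=-M/r$, that is,
\begin{equation}\label{vac}
e^{\phi}=\left(1-\frac{(1-\gamma)M}{2r}\right)^{2/(1-\gamma)},
\end{equation}
which is read as $e^{-M/r}$ when $\gamma=1$.

For general $F$, the vacuum equation has the form $\left(r^2u'\,[1+O(u'^2)]\right)'=O(r^2u'^4)$. With $u'=O(r^{-2})$, this gives $u=-M/r+O(r^{-5})$. So in \emph{every} self-consistent theory
\begin{equation}\label{expand}
\phi=-\frac Mr-\frac{1-\gamma}{4}\,\frac{M^2}{r^2}+O(r^{-3}).
\end{equation}

\subsection{Bodies of arbitrary shape}

Giulini~\cite{Giulini97} showed that a prescribed spherical density of radius $R$ in (\ref{old}) has $M<2R$. For bodies that support themselves, we can halve the constant and remove the symmetry.

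The capacity of a compact set $\Omega$ is defined by $4\pi\,C(\Omega)=\inf\int|\nabla V|^2\,d^3x$. The infimum is over smooth, compactly supported $V$ equal to $1$ near $\Omega$. A ball of radius $R$ has $C=R$, and a flat disk of radius $R$ has $C=2R/\pi$.

\medskip
\noindent{\bf Theorem 2.} \emph{Consider a minimal theory with any $\gamma$, and particles, massive or massless, obeying (\ref{Hrel}). Every nonempty equilibrium whose matter lies in a compact set $\Omega$ satisfies}
\begin{equation}\label{bound}
0<M\le C(\Omega).
\end{equation}
\emph{For each $\gamma>-1$, there are spherical equilibria of radius $R$ with $M/R$ arbitrarily close to $1$.}
\medskip

To prove the bound, let $W=\int\EE\,d^3x$. In a minimal theory $T=-\EE$, and (\ref{Hrel}) gives $pH_p\le H$. So (\ref{laue}) yields $W=\int pH_p\,d\mu\le\int H\,d\mu$. Since $M=E$, we have $M>0$ and $M\ge2W$.

Next, $\nabla^2u$ vanishes outside $\Omega$ and has integral $4\pi M$. For any admissible $V$, then, $\int\nabla u\cdot\nabla V\,d^3x=-4\pi M$. The Cauchy--Schwarz inequality gives $(4\pi M)^2\le8\pi W\int|\nabla V|^2d^3x$. Taking the infimum over $V$,
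\begin{equation}
M^2\le2\,W\,C(\Omega)\le M\,C(\Omega),
\end{equation}
which proves (\ref{bound}).

For a ball the bound is $M\le R$, whatever the value of $\gamma$. This is exactly Buchdahl's limit in general relativity~\cite{Buchdahl}, written in isotropic coordinates: at $R=M$, the areal radius $R(1+M/2R)^2$ equals $9M/4$. Andr\'easson proved that limit for spherical bodies with nonnegative radial pressure under the same condition we used, that the trace of the stress not exceed the energy density~\cite{And08}. He also showed that thin shells of particles approach it~\cite{And07}. We borrow the idea of thin shells to prove sharpness.

\subsection{Thin shell of massless particles}

Let $\gamma>-1$. Massless particles have $H=p/n$, with $n=e^{-(1+\gamma)\phi}$. Take a spherical field and a phase-space density proportional to $1/H$ on the invariant set $\{H<1,\ |\bx\times\bp|>1\}$.

At radius $r$, the momenta fill a ball of radius $n$ with a cylinder of radius $1/r$ removed. That volume is $\frac{4\pi}{3}(n^2-r^{-2})_+^{3/2}$, where $+$ denotes the positive part. Since $H_\phi=(1+\gamma)H$, the source $\sigma$ is proportional to this volume. With $\tau=\ln r$ and $z=\ln(nr)=\tau-(1+\gamma)\phi$, equation (\ref{field}) becomes
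\begin{equation}\label{shell}
\ddot\phi+\dot\phi+\tfrac12(1-\gamma)\,\dot\phi^2=\kappa\,e^{-\tau-(1-\gamma)\phi}\left(e^{2z}-1\right)_+^{3/2},
\end{equation}
where $\kappa>0$ is at our disposal.

Ignore the condition at infinity for the moment, and set $\phi=0$ for $r\le1$. Then $z=0$ and $\dot z=1$ at $\tau=0$. Put $\kappa=\delta^{-5/2}$, $\tau=\delta\,v$ and $z=\delta\,Z(v)$. On bounded sets of $(v,Z,dZ/dv)$, equation (\ref{shell}) reads
\begin{equation}
\frac{d^2Z}{dv^2}=-(1+\gamma)\,(2Z)_+^{3/2}+O(\delta),\qquad Z(0)=0,\quad \frac{dZ}{dv}(0)=1 .
\end{equation}
At $\delta=0$, this is an elastic bounce: $Z$ returns to zero at finite $v$, with slope $-1$. By continuous dependence on $\delta$, for small $\delta$ there is a first radius $R>1$ at which $z$ returns to zero, and
\begin{equation}
s_R\equiv R\,\phi'(R)=\frac{1-\dot z}{1+\gamma}\longrightarrow\frac{2}{1+\gamma}\qquad(\delta\to0).
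\end{equation}

Keep only the particles in $1<r<R$. They cannot leave, because $nr>1$ along their orbits while $nr=1$ at both edges. Outside, continue $\phi$ as a constant plus the vacuum solution (\ref{vac}). Matching slopes gives
\begin{equation}
\frac MR=\frac{s_R}{1+\frac12(1-\gamma)\,s_R}\longrightarrow1 .
\end{equation}
The denominator tends to $2/(1+\gamma)>0$, so the base in (\ref{vac}) is positive for all $r\ge R$. The field is $C^2$ because $\sigma$ vanishes at both edges. Finally, the symmetry (\ref{scale}) sets $\phi(\infty)=0$ without changing $M/R$. This completes the proof of Theorem~2. \hfill$\square$

\section{Precession}

We now take any self-consistent theory, minimal or not, with particles obeying (\ref{Hrel}). Let $x=M/r$. From (\ref{expand}), for any constant $j$,
\begin{equation}\label{powers}
e^{-j\phi}=1+j\,x+\tfrac14\,j\,(1-\gamma+2j)\,x^2+O(x^3).
\end{equation}
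A test particle with energy $\mathsf e$ and angular momentum $J$ has
\begin{equation}
p^2=\mathsf e^2e^{-2(1+\gamma)\phi}-m^2e^{-2\gamma\phi}\equiv a_0+a_1x+a_2x^2+O(x^3).
\end{equation}
Its velocity is parallel to $\bp$. So $q=1/r$, as a function of the polar angle, satisfies $J^2(q'^2+q^2)=p^2$. Differentiating and dropping the cubic terms,
\begin{equation}\label{orbit}
q''+\left(1-\frac{a_2M^2}{J^2}\right)q=\frac{a_1M}{2J^2}.
\end{equation}

For a planet, set $m=1$. Then $\mathsf e=1$ to leading order, and (\ref{powers}) gives
\[
a_2=\tfrac12(1+\gamma)(5+3\gamma)-\tfrac12\gamma(1+3\gamma)=\tfrac12(5+7\gamma).
\]
To leading order, the perihelion advances in each orbit by $\pi a_2M^2/J^2$, or
\begin{equation}\label{prec}
\Delta=\frac{5+7\gamma}{12}\cdot\frac{6\pi M^2}{J^2}.
\end{equation}
The second factor is the value in general relativity. The first is $-\frac16$ for Nordstr\"om's theory, $\frac5{12}$ for $\gamma=0$, and $1$ for $\gamma=1$. The value $-\frac1{12}$ found in~\cite{Franklin} comes from the mismatched pair of field and particle noted above. The same field, with the relativistic particles that self-consistency assigns to it, gives a forward precession.

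Equation (\ref{powers}) with $j=-2$ shows that the post-Newtonian parameters of (\ref{metric}) are $\gamma$ and $\beta=(3+\gamma)/4$. So Nordtvedt's relation is recovered as the lowest-order part of Theorem~1.

For light, set $m=0$ and $\mathsf e=1$, so that $J$ is the impact parameter. Now $a_1=2(1+\gamma)$ and $a_2=\frac12(1+\gamma)(5+3\gamma)$. Let $\omega^2=1-a_2M^2/J^2$. The solution of (\ref{orbit}) with $q=0$ and $q'=1/J$ initially returns to $q=0$ after an angle $[\pi+2\arctan(a_1M/2J\omega)]/\omega$. The deflection is therefore
\begin{equation}\label{bend}
\alpha=2(1+\gamma)\,\frac MJ+\frac{\pi}{4}(1+\gamma)(5+3\gamma)\,\frac{M^2}{J^2}+O\!\left(\frac{M^3}{J^3}\right).
\end{equation}

Two conclusions follow. First, a self-consistent theory has the precession of general relativity if and only if it has the same first-order bending, since both require $\gamma=1$. The Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$~\cite{Cassini} fixes the first factor in (\ref{prec}) at $1+(1.2\pm1.3)\times10^{-5}$, with no further parameter to adjust.

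Second, the agreement stops there. At $\gamma=1$, the second-order coefficient in (\ref{bend}) is $4\pi$. For the Schwarzschild metric in isotropic coordinates,
\[
p^2=\frac{(1+x/2)^6}{(1-x/2)^2}=1+4x+\tfrac{15}{2}x^2+\cdots,
\]
and the same calculation gives $15\pi/4$. The value $4\pi$ is known for the exponential metric. Theorem~1 shows that it cannot be changed within our class: every self-consistent theory with the correct first-order bending exceeds the second-order bending of general relativity by the factor $16/15$.

\section{Conclusion}

Requiring mass to equal energy for self-supporting bodies determines how both field and particles depend on the potential, up to one constant. It forces a local source made of energy and stress, and it produces a universal metric without an equivalence principle being assumed. The backward precession of the earlier self-coupled theory disappears once its particles are treated consistently, and the measured bending of light then selects the correct precession. In the minimal theories, the same requirement gives a version of Buchdahl's bound for bodies of any shape.

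The limits of the result should be kept in view. Self-consistency does not select $\gamma=1$; that takes one measurement. The uniqueness proof uses analyticity, and it does not cover particle Hamiltonians that depend on $\nabla\phi$~\cite{Braganca} or theories with several scalars~\cite{Dalpra}. We have also treated only static fields. The standard time-dependent extensions of the $\gamma=1$ theory are excluded by preferred-frame effects~\cite{Ni,BL}, and we do not offer it as a rival to general relativity. Within the class considered, a self-consistent scalar can match the precession and the first-order bending of light, and it necessarily fails at the next order of bending.

\end{document}
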